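\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{An Elementary Proof of Community Recovery\\ in the Subsampled Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Trevisan and Wrzos-Kaminska showed that all coordinate cuts of the $d$-dimensional hypercube can be recovered, up to a $1/\mathrm{poly}(d)$ fraction of the vertices, from a sample of its edges at rate $C\log d/d$. They also obtained exact recovery in the $k$-distance hypercube. Their proofs rely on the Friedgut--Kalai--Naor theorem and on Karger's bound for the number of near-minimum cuts.

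We give short proofs of both results that need neither tool. For the hypercube, the first is replaced by the fact that a degree-one Fourier coefficient is at most the corresponding influence. The second is replaced by a bound on the generating function of cut sizes, obtained by adding vertices in order of Hamming weight. One union bound then handles all balanced cuts.
\end{abstract}

\section{Introduction}

A graph may have many good clusterings that bear no resemblance to one another. The hypercube is an extreme case. Each coordinate gives a sparsest cut, and any two of these cuts divide the vertices into four equal parts. Kapralov, Trevisan and Wrzos-Kaminska~\cite{KTW} proved that a very sparse random sample of the edges still determines all of these cuts approximately. This paper addresses the following question.
\begin{center}
\emph{Is there an elementary reason why the coordinate cuts survive subsampling?}
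\end{center}
We prove their main theorem using nothing beyond Parseval's identity and the inequalities of Markov and Chebyshev. We state it with an explicit error bound. Logarithms are natural unless a base is shown.

\begin{thm}[Main theorem of \cite{KTW}]\label{thm:cube}
Let $C\ge1500$, and form $Q'_d$ by keeping each edge of the hypercube $Q_d$ independently with probability $p\ge C\log d/d$. Given $Q'_d$, one can compute in time $2^{O(n\log n)}$ pairwise orthogonal balanced cuts $A_1,\dots,A_d$ with the following property. With probability at least $1-d^{-100}$, there are coordinate cuts $S_1,\dots,S_d$, one in each direction, such that
\[
\sum_{i=1}^d|A_i\sd S_i|\;\le\;d^2e^{-pd/500}\,2^d\;\le\;\frac{2^d}{d^{\,C/500-2}}.
\]
\end{thm}

\begin{defn}[Hypercube and cuts]
The graph $Q_d$ has the $n=2^d$ points of $V=\{0,1\}^d$ as vertices, and the pairs at Hamming distance one as edges. The sets $\{x\in V:x_j=0\}$ and $\{x\in V:x_j=1\}$ are the \emph{coordinate cuts in direction $j$}. A cut $A\subseteq V$ is \emph{balanced} when $|A|=|V|/2$, and two cuts $A,B$ are \emph{orthogonal} when $|A\sd B|=|V|/2$.
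\end{defn}

The algorithm sees neither $p$ nor the coordinates of the vertices. Any prescribed inverse polynomial error is reached by increasing $C$. As noted in~\cite{KTW}, some error is unavoidable, because the sample has $(1-p)^dn$ isolated vertices on average.

\paragraph{Exact recovery.}
The same method proves the second theorem of~\cite{KTW}, which concerns a denser relative of the hypercube.

\begin{defn}[$k$-distance hypercube]
The graph $Q_{d,k}$ joins the points of $\{0,1\}^d$ that differ in exactly $k$ coordinates. Coordinate, balanced and orthogonal cuts of a connected component are defined as above, with $V$ the vertex set of that component.
\end{defn}

\begin{thm}[\cite{KTW}]\label{thm:exact}
Fix $k\ge2$ and let $C=C(k)$ be sufficiently large. Form $G'$ by keeping each edge of a connected component $G$ of $Q_{d,k}$ independently with probability $p\ge C\log d/d^{k-1}$. Given $G'$, one can compute in time $2^{O(n\log n)}$ a list of $d$ cuts which, with probability at least $1-d^{-100}$, consists of one coordinate cut in each direction.
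\end{thm}

Remark~\ref{rem:log} shows that the factor $\log d$ in this sampling rate can be dropped.

\paragraph{Related work on recovery in the hypercube.}
We take from~\cite{KTW} the algorithm and its central idea: compare a cut $A$ with the nearest coordinate cut $S$, bound the boundary of $A\sd S$, and take the union bound over $A\sd S$. The simplification comes from three changes.
\begin{enumerate}
\item \emph{No Friedgut--Kalai--Naor (FKN) theorem.} That theorem~\cite{FKN} assumes only that the Fourier mass is concentrated in degree at most one. A sparse cut also has degree-one coefficients of small $\ell_1$ norm, and with this extra information a few lines suffice (Lemma~\ref{lem:stable}). The extension of FKN to even $k$, proved in~\cite{KTW} by hypercontractivity, is not needed either.
\item \emph{No cut counting theorem and no scales.} In~\cite{KTW}, cuts are grouped dyadically by their excess size. Karger's theorem~\cite{Kar} is applied to each group, and cuts of very small excess are treated separately. We bound the whole sum at once (Lemma~\ref{lem:count}).
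\item \emph{No preliminary matching argument.} We bound the total error before knowing that the $S_i$ have distinct directions. Distinctness then follows from the triangle inequality.
\end{enumerate}
Buhai, Mazzali and Wrzos-Kaminska~\cite{BMW} have since achieved approximate recovery in polynomial time, which we do not attempt. They use a sum-of-squares version of FKN, a spectral concentration theorem for the sample, and a rounding scheme from tensor decomposition. Their overview also sketches a reorganized proof of the exponential-time result. That route still uses FKN, together with a uniform approximation of all cuts in $d+1$ graphs.

\paragraph{Related work on isoperimetry and partition functions.}
Up to the constant, the first inequality of Lemma~\ref{lem:stable} is due to~\cite{FKN}, and Ellis~\cite{Ell} has sharper results for small excess. Our proof of it combines two textbook facts about influences~\cite[Chapter~2]{OD}, and may well be folklore. The sum in Lemma~\ref{lem:count} is a ferromagnetic Ising partition function, for which summing over one spin at a time is a standard device. In Lemma~\ref{lem:countk} we bound such a function by convexity over spanning subgraphs, an idea familiar from~\cite{WJW}.

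\paragraph{Open problem.}
Our estimate gives nothing when $pd=o(\log d)$. It would be interesting to know whether an equally short argument gives nontrivial recovery at large constant expected degree.

\section{Proof of Theorem~\ref{thm:cube}}\label{sec:cube}

For a cut $A$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $\partial'A$ be the set of those that are sampled.

\paragraph{The algorithm.}
As in~\cite{KTW}, we use exhaustive search to solve
\begin{equation}\label{eq:program}
\min\ \sum_{i=1}^d|\partial'A_i|
\qquad\text{over pairwise orthogonal balanced cuts }A_1,\dots,A_d .
\end{equation}
Choosing one coordinate cut in each direction gives a feasible solution.

\paragraph{Preliminaries.}
We add points of $\{0,1\}^d$ modulo $2$, and write $e_i$ for the unit vectors and $|x|$ for Hamming weight. The characters $\chi_U(x)=(-1)^{\sum_{i\in U}x_i}$, for $U\subseteq[d]$, are an orthonormal basis under the uniform measure. Thus $f=\sum_U\widehat f(U)\chi_U$ with $\widehat f(U)=\E[f\chi_U]$, and $\E[f^2]=\sum_U\widehat f(U)^2$. We abbreviate $\widehat f(\{i\})$ to $\widehat f(i)$.

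For each balanced $A$, fix a coordinate cut $S_A$ that minimizes $|A\sd S_A|$. In every graph, any two cuts satisfy $\partial(A\sd S)=\partial A\sd\partial S$, and hence
\begin{equation}\label{eq:sd}
|\partial(A\sd S)|=|\partial A|-|\partial S|+2\,|\partial S\setminus\partial A| .
\end{equation}

\paragraph{The excess of a cut controls its distance from a coordinate cut.}
The first lemma is about the graph before sampling.

\begin{lem}\label{lem:stable}
Let $A$ be a balanced cut of $Q_d$, let $S=S_A$, and let $\Delta=|\partial A|-|\partial S|$. Then
\[
|A\sd S|\le2\Delta\qquad\text{and}\qquad|\partial(A\sd S)|\le5\Delta .
\]
\end{lem}

\begin{proof}
Let $f$ equal $1$ on $A$ and $-1$ elsewhere, and put $M=\max_i|\widehat f(i)|\le1$. Then $\widehat f(\emptyset)=0$ and $|A\sd S|=(1-M)n/2$. The function
\[
g_i(x)=\frac{f(x)-f(x+e_i)}2=\sum_{U\ni i}\widehat f(U)\chi_U(x)
\]
takes values in $\{0,\pm1\}$. So the fraction $I_i$ of edges in direction $i$ that are cut by $A$ satisfies both $I_i=\E[g_i^2]=\sum_{U\ni i}\widehat f(U)^2$ and $I_i=\E|g_i|\ge|\widehat f(i)|$. For $I=\sum_iI_i=|\partial A|/(n/2)$, these two facts give
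\[
I=\sum_U|U|\,\widehat f(U)^2\;\ge\;2-\sum_i\widehat f(i)^2\;\ge\;2-MI .
\]
Therefore $I-1\ge\frac{1-M}{1+M}\ge\frac{1-M}2$. Multiplying by $|\partial S|=n/2$ gives $\Delta\ge|A\sd S|/2$.

Every edge of $\partial S\setminus\partial A$ has an endpoint in $A\sd S$, and $\partial S$ is a matching. Hence $|\partial S\setminus\partial A|\le|A\sd S|\le2\Delta$, and~\eqref{eq:sd} gives the second inequality.
\end{proof}

\paragraph{Summing over all cuts at once.}
The next lemma estimates the sum that will arise in the union bound.

\begin{lem}\label{lem:count}
In $Q_d$, for every $0<\lambda\le1$,
\[
\sum_{B\subseteq V}\lambda^{|\partial B|}\;\le\;\prod_{x\in V}\bigl(1+\lambda^{|x|}\bigr)\;\le\;2\exp\bigl((1+\lambda)^d-1\bigr).
\]
\end{lem}

\begin{proof}
Add the vertices in order of nondecreasing weight, and follow the value of the sum for the subgraph induced so far. It starts at $1$. When $x$ is added, exactly $|x|$ of its neighbors are present. If a cut $B$ of the old subgraph contains $j$ of them, then the two ways of placing $x$ together multiply the term of $B$ by
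\[
\lambda^j+\lambda^{|x|-j}=1+\lambda^{|x|}-(1-\lambda^j)(1-\lambda^{|x|-j})\le1+\lambda^{|x|}.
\]
This proves the first inequality. For the second, the origin contributes the factor $2$, and the other factors have product at most $\exp\bigl(\sum_{x\ne0}\lambda^{|x|}\bigr)=\exp\bigl((1+\lambda)^d-1\bigr)$.
\end{proof}

The terms of the union bound come from the usual Chernoff calculation.

\begin{lem}\label{lem:tail}
Sample the edges of any graph independently with probability $p$. Let $A,S$ be cuts such that $\Delta=|\partial A|-|\partial S|\ge\gamma\,|\partial(A\sd S)|$, where $0<\gamma\le1$. Then for every $s\ge0$,
\[
\Pr\Bigl[\,|\partial'A|-|\partial'S|<\frac{p\Delta}4-s\Bigr]\le\exp\Bigl(-\frac{\gamma s}2-\frac{\gamma^2p}8\,|\partial(A\sd S)|\Bigr).
\]
\end{lem}

\begin{proof}
Put $Y=|\partial'A|-|\partial'S|$ and $t=\gamma/2$. A sampled edge contributes $1$ to $Y$ if it lies in $\partial A\setminus\partial S$, contributes $-1$ if it lies in $\partial S\setminus\partial A$, and contributes $0$ otherwise. Since $1+p(e^{\pm t}-1)\le\exp(p(\pm t+t^2))$, independence gives
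\[
\E\,e^{-tY}\le\exp\bigl(-pt\Delta+pt^2|\partial(A\sd S)|\bigr)\le e^{-pt\Delta/2}.
\]
By Markov's inequality the probability in question is at most $\exp(-ts-pt\Delta/4)$. Now apply the lower bound on $\Delta$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Output an optimal solution $A_1,\dots,A_d$ of~\eqref{eq:program}.

\medskip\noindent\textbf{Running time.}
There are $2^{nd}=2^{O(n\log n)}$ tuples of cuts, and each is checked in time polynomial in $n$.

\medskip\noindent\textbf{Correctness.}
The statement is trivial for $d=1$. Otherwise $1\ge p\ge1500\log d/d$ forces $d>10^4$. Set
\[
\eta=ne^{-pd/500}\ge n^{0.99}\qquad\text{and}\qquad\lambda=e^{-p/200}\le1-p/250,
\]
so that $(1+\lambda)^d\le\eta$. We claim that, with probability at least $1-d^{-100}$,
\begin{align}
|\partial'A|&\ge|\partial'S_A|+\tfrac p8\,|A\sd S_A|-20\eta&&\text{for all balanced }A,\label{eq:all}\\
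\bigl|\,|\partial'S|-pn/2\,\bigr|&\le\eta&&\text{for all coordinate cuts }S.\label{eq:coord}
\end{align}
By Lemma~\ref{lem:stable}, and Lemma~\ref{lem:tail} with $\gamma=1/5$ and $s=20\eta$, a given $A$ violates~\eqref{eq:all} with probability at most $e^{-2\eta}\lambda^{|\partial(A\sd S_A)|}$. The cut $A$ is determined by $S_A$, which has $2d$ possible values, and by $B=A\sd S_A$. So Lemma~\ref{lem:count} bounds the probability that~\eqref{eq:all} fails by
\[
2d\,e^{-2\eta}\sum_{B\subseteq V}\lambda^{|\partial B|}\le2d\,e^{-\eta}.
\]
In each of the $d$ directions, $|\partial'S|$ has mean $pn/2$ and variance at most $n$. By Chebyshev's inequality, \eqref{eq:coord} fails with probability at most $dn/\eta^2\le dn^{-0.98}$. These two bounds sum to less than $d^{-100}$, as claimed.

Assume~\eqref{eq:all} and~\eqref{eq:coord}, and write $S_i=S_{A_i}$. Comparing the optimum with the solution formed by coordinate cuts, we get
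\[
d\Bigl(\frac{pn}2+\eta\Bigr)\;\ge\;\sum_i|\partial'A_i|\;\ge\;d\Bigl(\frac{pn}2-21\eta\Bigr)+\frac p8\sum_i|A_i\sd S_i| .
\]
Hence $\sum_i|A_i\sd S_i|\le176\,d\eta/p\le d^2\eta$, which is the stated bound.

Finally, suppose that $S_i$ and $S_j$ have the same direction for some $i\ne j$. Then $|S_i\sd S_j|\in\{0,n\}$, whereas $|A_i\sd A_j|=n/2$. The triangle inequality gives $|A_i\sd S_i|+|A_j\sd S_j|\ge n/2$, which is impossible because $d^2\eta\le n/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

We again solve~\eqref{eq:program}, now on the vertex set $V$ of $G$. Lemma~\ref{lem:tail} applies unchanged, so we only need counterparts of Lemmas~\ref{lem:stable} and~\ref{lem:count}. The case $d=1$ is again trivial. Otherwise, since $p\le1$ and $C(k)$ is large, we may assume that $d$ is large in terms of $k$.

\paragraph{Preliminaries.}
Throughout, $T$ ranges over the $k$-subsets of $[d]$, which we identify with their indicator vectors. Their span $H$ over $\mathbb F_2$ contains every $e_i+e_j$. Thus $H$ is the whole space for odd $k$ and the even-weight subspace for even $k$, and $V$ is a coset of $H$. Put
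\[
N=|V|=2^m,\quad\text{where }m\in\{d-1,d\},\qquad\text{and}\qquad D=\binom{d-1}{k-1}.
\]
If $S$ is a coordinate cut, every vertex meets exactly $D$ edges of $\partial S$, so $|\partial S|=DN/2$.

For odd $k$, let $\mathcal U$ consist of all subsets of $[d]$. For even $k$, let it contain one set of size at most $d/2$ from each complementary pair. In the even case $\chi_U$ has mean zero on $V$ unless $U\in\{\emptyset,[d]\}$. So in both cases $\{\chi_U:U\in\mathcal U\}$ is an orthonormal basis for the uniform measure on $V$, and we take Fourier coefficients in this basis. It includes the constant and all degree-one characters, so the coordinate cuts again give a feasible solution of~\eqref{eq:program}.

The following eigenvalue gap also appears in~\cite{KTW}, with a similar division into cases.

\begin{lem}\label{lem:gap}
Let $\nu(U)$ be the number of $T$ for which $|T\cap U|$ is odd. Then $\nu(U)=D$ if $|U|=1$, and $\nu(U)\ge3D/2$ for all $U\in\mathcal U$ with $|U|\ge2$.
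\end{lem}

\begin{proof}
The first statement is immediate. Let $u=|U|\ge2$. If $u>d/2$, then $k$ is odd and $\nu(U)\ge\binom uk=\Omega_k(d^k)$, while $D\le d^{k-1}$. If $u\le d/2$, counting only the sets with $|T\cap U|=1$ gives
\[
\frac{\nu(U)}D\ge u\prod_{j=0}^{k-2}\frac{d-u-j}{d-1-j}.
\]
Each factor of the product is at least $1/3$, which settles the case $u\ge3^k$. For $2\le u<3^k$, the product tends to $1$ as $d\to\infty$.
\end{proof}

\paragraph{The excess again controls the distance.}
The argument of Lemma~\ref{lem:stable} acquires cross terms, which turn out to be small enough to absorb.

\begin{lem}\label{lem:stablek}
Let $A$ be a balanced cut of $G$, let $S=S_A$, and let $\Delta=|\partial A|-|\partial S|$. Then
\[
D\,|A\sd S|\le7\Delta\qquad\text{and}\qquad|\partial(A\sd S)|\le15\Delta .
\]
\end{lem}

\begin{proof}
Let $f$ equal $1$ on $A$ and $-1$ on $V\setminus A$. Put $a_i=|\widehat f(i)|$ and $W=\sum_ia_i^2\le1$. Number the coordinates so that $M=a_1$ is the largest $a_i$, and let $r=\sum_{i\ge2}a_i$. As before, $|A\sd S|=(1-M)N/2$.

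Let $I_T=\Pr_x[f(x)\ne f(x+T)]$. This is both the second moment and the first absolute moment of $(f(x)-f(x+T))/2$, so
\[
I_T=\sum_{U\in\mathcal U:\ |U\cap T|\text{ odd}}\widehat f(U)^2
\qquad\text{and}\qquad I_T\ge\max_{i\in T}a_i .
\]
Write $I=\frac1D\sum_TI_T=|\partial A|/|\partial S|=1+\epsilon$. Lemma~\ref{lem:gap} gives $I\ge W+\frac32(1-W)$, so $\epsilon\ge0$ and $W\ge1-2\epsilon$.

We next bound $W$ from above. In any $T$, the largest $a_i$ satisfies $a_i^2\le MI_T$, and every other $a_j$ satisfies $a_j^2\le a_ia_j$. Hence $\sum_{i\in T}a_i^2\le MI_T+\sum_{i,j\in T,\,i<j}a_ia_j$. Each coordinate lies in $D$ sets $T$, and each pair lies in $D\frac{k-1}{d-1}\le Dk/d$ of them. Summing over $T$ and using $\sum_ia_i\le\sqrt d$, we obtain
\begin{equation}\label{eq:W}
W\le MI+\frac kd\sum_{i<j}a_ia_j\le MI+\frac{kr}{\sqrt d}.
\end{equation}
To bound $r$, use $I_T\ge M$ when $1\in T$ and $I_T\ge\frac1k\sum_{i\in T}a_i$ otherwise. This gives
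\[
I\ge M+\frac r{kD}\binom{d-2}{k-1}\ge M+\frac r{2k}.
\]
So for $d\ge16k^4$ the last term of~\eqref{eq:W} is at most $(I-M)/2$, and
\[
1-2\epsilon\le W\le M+\epsilon+\tfrac12(1+\epsilon-M).
\]
Thus $1-M\le7\epsilon$. Multiplying by $DN/2$ gives the first inequality. The second follows from~\eqref{eq:sd} and $|\partial S\setminus\partial A|\le D\,|A\sd S|$.
\end{proof}

\paragraph{Summing over cuts by averaging over spanning hypercubes.}
The counting step reduces to the one already carried out for $Q_d$.

\begin{lem}\label{lem:countk}
If $\lambda>0$ and $\mu=\lambda^{D/k}\le1/(2d)$, then the cuts of $G$ satisfy $\sum_{B\ne\emptyset,V}\lambda^{|\partial B|}\le8d\mu$.
\end{lem}

\begin{proof}
Choose a basis $T_1,\dots,T_m$ of $H$ consisting of $k$-sets, and a uniformly random permutation $\sigma$ of $[d]$. The sets $\sigma(T_i)$ are again a basis of $H$. So the edges $\{x,x+\sigma(T_i)\}$, for $x\in V$ and $i\in[m]$, form a spanning copy of $Q_m$ in $G$. Write $\partial_\sigma$ for the boundary in this copy.

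Each edge of $G$ belongs to the copy with probability $m/\binom dk\le k/D$, so $|\partial B|\ge\frac Dk\,\E_\sigma|\partial_\sigma B|$. Jensen's inequality and Lemma~\ref{lem:count} now give
\begin{equation}\label{eq:jensen}
\sum_{B\ne\emptyset,V}\lambda^{|\partial B|}\le\E_\sigma\sum_{B\ne\emptyset,V}\mu^{|\partial_\sigma B|}\le2\exp\bigl(e^{d\mu}-1\bigr)-2\le8d\mu .
\end{equation}
The last step uses twice that $e^y-1\le2y$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Output an optimal solution $A_1,\dots,A_d$ of~\eqref{eq:program}.

\medskip\noindent\textbf{Running time.}
The count in Section~\ref{sec:cube} applies, since $N\le n$.

\medskip\noindent\textbf{Correctness.}
Put $\lambda=e^{-p/1800}$ and $\rho=pDN/2$. Since $D\ge(d/k)^{k-1}$, a large enough $C(k)$ ensures that $\mu=\lambda^{D/k}\le d^{-103}$ and $pD\ge1$. Consider the events
\begin{align}
|\partial'A|&\ge|\partial'S_A|+\tfrac{pD}{28}\,|A\sd S_A|&&\text{for all balanced }A,\label{eq:allk}\\
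\bigl|\,|\partial'S|-\rho\,\bigr|&\le\rho/d^2&&\text{for all coordinate cuts }S.\label{eq:coordk}
\end{align}
A coordinate cut satisfies~\eqref{eq:allk} trivially, and every other balanced $A$ has $A\sd S_A\ne\emptyset,V$. Apply Lemma~\ref{lem:stablek}, then Lemma~\ref{lem:tail} with $\gamma=1/15$ and $s=0$, and then Lemma~\ref{lem:countk}. They show that~\eqref{eq:allk} fails with probability at most
\[
2d\sum_{B\ne\emptyset,V}\lambda^{|\partial B|}\le16d^{-101}.
\]
By Chebyshev's inequality, \eqref{eq:coordk} fails with probability at most $d^5/\rho\le2d^5/N$. So both events hold with probability at least $1-d^{-100}$, and we assume that they do.

Write $S_i=S_{A_i}$ and $R_j=\{x\in V:x_j=0\}$. Optimality, \eqref{eq:allk} and~\eqref{eq:coordk} give
\begin{equation}\label{eq:final}
\frac{pD}{28}\sum_i|A_i\sd S_i|\;\le\;\sum_j|\partial'R_j|-\sum_i|\partial'S_i|\;\le\;\frac{2\rho}d .
\end{equation}
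Hence $\sum_i|A_i\sd S_i|\le28N/d<N/2$. As at the end of Section~\ref{sec:cube}, the $S_i$ therefore have distinct directions. The middle expression in~\eqref{eq:final} is then zero, so $A_i=S_i$ for every $i$.
\end{proof}

\begin{rem}[Removing the logarithm]\label{rem:log}
Theorem~\ref{thm:exact} holds already for $p\ge C(k)/d^{k-1}$, that is, at expected degree $O_k(\log n)$. For this extension we use the classical edge-isoperimetric inequality~\cite{Har}: a set $B$ of $b\ge1$ vertices of $Q_m$ has $|\partial B|\ge b\log_2(N/b)$.

At this rate we can still ensure $\mu\le2^{-6}$ and $pD\ge1$. For $1\le b\le N/2$, the sets of size $b$ then contribute at most
\[
(eN/b)^b\,(b/N)^{6b}\le(b/N)^{3b}\le N^{-3}
\]
to the second sum in~\eqref{eq:jensen}, because $(N/b)^b\ge2^{b-1}N/b\ge N$. Including complements, that sum is at most $N^{-2}$. So~\eqref{eq:allk} fails with probability at most $2d/N^2$, and the rest of the proof is unchanged.
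\end{rem}

\begin{thebibliography}{WJW05}

\bibitem[BMW26]{BMW}
R.-D. Buhai, D. Mazzali and W. Wrzos-Kaminska.
Efficient recovery of latent coordinate structure from sparse observations of the hypercube.
arXiv:2610.11741, 2026.

\bibitem[Ell11]{Ell}
D. Ellis.
Almost isoperimetric subsets of the discrete cube.
\emph{Combinatorics, Probability and Computing}, 20:363--380, 2011.

\bibitem[FKN02]{FKN}
E. Friedgut, G. Kalai and A. Naor.
Boolean functions whose Fourier transform is concentrated on the first two levels.
\emph{Advances in Applied Mathematics}, 29:427--437, 2002.

\bibitem[Har64]{Har}
L. H. Harper.
Optimal assignments of numbers to vertices.
\emph{Journal of the Society for Industrial and Applied Mathematics}, 12:131--135, 1964.

\bibitem[Kar93]{Kar}
D. R. Karger.
Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
In \emph{SODA}, pages 21--30, 1993.

\bibitem[KTW26]{KTW}
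M. Kapralov, L. Trevisan and W. Wrzos-Kaminska.
Recovering communities in structured random graphs.
In \emph{ITCS}, LIPIcs 362, Article 85, 2026. arXiv:2601.16910.

\bibitem[O'D14]{OD}
R. O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[WJW05]{WJW}
M. J. Wainwright, T. S. Jaakkola and A. S. Willsky.
A new class of upper bounds on the log partition function.
\emph{IEEE Transactions on Information Theory}, 51:2313--2335, 2005.

\end{thebibliography}
\end{document}
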